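# Roots of Wess–Zumino amplitudes and Berry phases in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a loop of projectors $P$, Monaco and Tauber proved that the Wess–Zumino amplitude of $e^{2\pi itP}$ equals the Berry phase of $P$, and that fermionic time reversal refines this to an equality of square roots. We prove the identity on every closed spin$^c$ manifold of odd dimension, for Bloch bundles of arbitrary topology, and for any finite group of unitary and antiunitary symmetries. It holds in each symmetry sector separately, and hence for roots of an explicit order $r$. This order is optimal whenever the group has a fixed point, as it does on a Brillouin torus. As an application, all sixteen $\mathbb Z_2$ entries of the periodic table of topological insulators are expressed through Wess–Zumino amplitudes and their square roots.

## 1. Introduction

The Fu–Kane–Mele invariant of a two-dimensional insulator can be computed on half of the Brillouin torus in two ways. One formula, $\delta$, compares the Berry curvature on that half with the Berry phases of its boundary loops [FK]. The other, $\mathcal K$, has the same shape but uses square roots of Wess–Zumino amplitudes [CDFGT, G1]. Monaco and Tauber explained the resemblance [MT, Thm. 2.11]. If $P$ is a loop of projectors with Berry connection $\mathcal A$, and $\phi(t,k)=e^{2\pi itP(k)}$, then

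$$e^{iS_{\rm WZ}[\phi]}=e^{-i\oint\mathcal A}.\tag{1.1}$$

Under a time reversal with $\theta^2=-1$, the distinguished square roots of the two sides agree as well. Their proof trivializes the Bloch bundle and applies a Polyakov–Wiegmann formula on the 2-torus, so it is tied to loops.

Square roots of these amplitudes have been studied further in low dimension, through gerbes [G2] and Quaternionic gauge theory [DG]. Shiozaki used the eta invariant to define a $4\pi$-periodic Chern–Simons action for $PT$-symmetric bands in dimension three [S1], and an $\mathbb R/2\mathbb Z$-valued Wess–Zumino term to derive parity constraints in dimensions up to four [S2]. In general dimension, the $\mathbb Z_2$ invariants have Chern–Simons and Fu–Kane type expressions in suitable gauges [RSFL, TK], and expressions as torsion-valued pairings [Ke].

The main result of this paper, Theorem 2.8, replaces the loop by any closed odd-dimensional spin$^c$ manifold, and time reversal by any finite symmetry group. It states that

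$$\exp\Big(\frac ir S_{\rm WZ}[e^{2\pi itP}]\Big)=\exp\Big(\frac ir S_{\rm B}[P]\Big),\tag{1.2}$$

where $S_{\rm B}$ is the Berry–Chern–Simons action and $r$ is the degeneracy forced by the symmetry. No Bloch frame is assumed to exist. Theorem 2.9 shows that $r$ is optimal. Theorem 2.11 extends the formula for $\mathcal K$ to the whole periodic table.

Several ingredients are borrowed. Spin-refined and spectral definitions of Wess–Zumino terms are due to Freed [Fr] and Dai–Zhang [DZ]. Halving an eta invariant in the presence of Kramers pairs is a familiar device, used for band theory in [S1]. Without symmetry, (1.2) reflects the compatibility of differential K-theory with Bott periodicity [BS, FL], and its version for differential forms is [TWZ, Thm. 3.5]. The contribution here is the identity for roots and sectors with antiunitary symmetries, its optimality, and the uniform formulas for the table.

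Section 2 gives the definitions and statements. Section 3 derives the properties of the two actions from the index theorem, and Section 4 proves the main results. Section 5 discusses their limits. The Appendix treats Dirac operators on tori with involution.

## 2. Definitions and main results

Fix a finite group $\Gamma$ and a homomorphism $\epsilon:\Gamma\to\{\pm1\}$. A *corepresentation with multiplier $\mu$* is a finite-dimensional Hilbert space with operators $\rho(\gamma)$, unitary if $\epsilon(\gamma)=1$ and antiunitary otherwise, such that $\rho(\gamma)\rho(\gamma')=\mu(\gamma,\gamma')\rho(\gamma\gamma')$. Let $\mathcal H$ be such a space. An operator-valued map $g$ is *equivariant* if $g(\gamma x)=\rho(\gamma)g(x)\rho(\gamma)^{-1}$. All maps are smooth.

### 2.1. Berry phases and their roots

**Definition 2.1 ($\Gamma$-manifold).** A *$\Gamma$-manifold* is a compact Riemannian spin$^c$ manifold, with spinor bundle $S$ and a Clifford connection, on which $\Gamma$ acts by isometries. Each $\gamma$ is lifted to a map of $S$, unitary or antiunitary according to $\epsilon(\gamma)$. The lifts preserve the connection, Clifford multiplication and, in even dimension, the grading. They compose with a constant multiplier $\omega$.

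We use the following conventions.

- Clifford generators satisfy $c_i^2=-1$. In an oriented frame, $i^nc_1\cdots c_{\dim}$ is the grading in dimension $2n$ and the identity in dimension $2n-1$.
- Boundaries are oriented with the outward normal first, and all data are products near them.
- Tori are flat, with spinors antiperiodic in every coordinate. We write $S^1=\mathbb R/\mathbb Z$ and $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$.
- $\mathrm{Td}$ is the Todd form. It equals $1$ on flat tori and on spin manifolds of dimension at most three.

Let $M$ be a closed odd-dimensional $\Gamma$-manifold. Let $E$ be a Hermitian bundle on $M$ on which $\Gamma$ acts with multiplier $\mu$, preserving a unitary connection. The twisted Dirac operator commutes with $\Gamma$, so its eigenspaces are corepresentations with multiplier $\omega\mu$.

**Definition 2.2 (Kramers order).** The number $r$ is the greatest common divisor of the dimensions of the corepresentations with multiplier $\omega\mu$.

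Let $\eta$ be the value at $z=0$ of the continuation of $\sum_{\lambda\ne0}\operatorname{sign}(\lambda)|\lambda|^{-z}$, summed over the eigenvalues of this operator. Set $\xi(M,E)=\frac12(\eta+\dim\ker)$. For an irreducible corepresentation $V$ with multiplier $\omega\mu$, let $\xi^V$ be the same quantity on the $V$-isotypic subspace. Then $\xi=\sum_V\xi^V$.

**Definition 2.3 (Berry action).** Let $P$ be an equivariant family of projectors over a closed odd-dimensional $\Gamma$-manifold $X$. Give $\operatorname{Ran}P$ the Berry connection $P\,d$, and set

$$S_{\rm B}[P]=2\pi\,\xi(X,\operatorname{Ran}P).$$

Define $S_{\rm B}^V$ in the same way from $\xi^V$. The *Berry phase* is $e^{iS_{\rm B}}$, and its *$r$-th root* is $e^{iS_{\rm B}/r}$.

**Proposition 2.4.** *The functions $e^{iS_{\rm B}/r}$ and $e^{iS^V_{\rm B}/\dim V}$ are continuous in $P$. Suppose that $X$ is a torus of dimension $2n-1$ and that $P$ has a symmetric frame, meaning an equivariant family of isometries $e(k)$ from a fixed corepresentation onto $\operatorname{Ran}P(k)$. With $A=e^*de$,*

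$$S_{\rm B}[P]\equiv\frac{2\pi}{(n-1)!}\Big(\frac i{2\pi}\Big)^n\int_X\int_0^1\operatorname{tr}\big\{A(u\,dA+u^2A^2)^{n-1}\big\}\,du\pmod{2\pi r}.$$

For $n=1$ the right-hand side is $-\oint\mathcal A$, where $\mathcal A=-i\operatorname{tr}A$. So we recover the Berry phase and the square root used in [MT]. For $n=2$ it is the Chern–Simons magnetoelectric angle.

### 2.2. Wess–Zumino amplitudes and their roots

Let $\Sigma$ be a closed even-dimensional manifold with a $\Gamma$-action. Assume that the product $S^1\times\Sigma$ is a $\Gamma$-manifold, with trivial action and antiperiodic spinors on the first factor. A *field* is a map $g:\Sigma\to U(\mathcal H)$. Its *clutching bundle* $E_g$ over $S^1\times\Sigma$ is

$$[0,1]\times\Sigma\times\mathcal H\,\big/\,(1,x,v)\sim(0,x,g(x)v),\qquad\text{with connection }\ d+f(s)\,g^{-1}dg.$$

Here $f$ is a fixed smooth function that vanishes near $0$ and satisfies $f(1-s)=1-f(s)$. If $g$ is equivariant, $\Gamma$ acts on $E_g$ and preserves the connection.

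**Definition 2.5 (Wess–Zumino action).** For an equivariant field $g$, set

$$S_{\rm WZ}[g]=-2\pi\,\xi(S^1\times\Sigma,E_g),$$

and define $S^V_{\rm WZ}$ in the same way from $\xi^V$. The *amplitude* is $e^{iS_{\rm WZ}}$, and its *$r$-th root* is $e^{iS_{\rm WZ}/r}$.

This agrees with Witten's prescription [W] whenever an extension exists. Put

$$\operatorname{ch}(g)=\sum_{n\ge0}\frac{(-1)^n\,n!}{(2n+1)!}\Big(\frac i{2\pi}\Big)^{n+1}\operatorname{Tr}(g^{-1}dg)^{2n+1}.$$

An *equivariant extension* of $g$ is an equivariant field $\tilde g$ on a compact manifold $\tilde\Sigma$ with boundary $\Sigma$, restricting to $g$, such that the product $\Gamma$-manifold structure extends over $S^1\times\tilde\Sigma$.

**Proposition 2.6.** *The functions $e^{iS_{\rm WZ}/r}$ and $e^{iS^V_{\rm WZ}/\dim V}$ are continuous in $g$. For every equivariant extension,*

$$S_{\rm WZ}[g]\equiv2\pi\int_{\tilde\Sigma}\mathrm{Td}\wedge\operatorname{ch}(\tilde g)\pmod{2\pi r}.\tag{2.1}$$

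*In particular, this integral over $[0,1]\times\Sigma$ gives the change of $S_{\rm WZ}$ along an equivariant homotopy, modulo $2\pi r$.*

**Remark 2.7.** In degree three, $2\pi\operatorname{ch}(g)=\frac1{12\pi}\operatorname{Tr}(g^{-1}dg)^3$. Let $g$ be a field on the 2-torus whose determinant does not wind along one of the coordinate circles. Then $g$ extends to a solid torus, equivariantly in the time-reversal symmetric case [G1, Prop. 1]. Antiperiodic spinors and their real structure extend over the disc, so (2.1) applies. For such fields, which include $e^{2\pi itP}$ and $1-2P$, we recover the amplitude and the square root of [G1, MT].

Some condition on $\tilde\Sigma$ is necessary, although [MT, Def. 2.9] states none. The field $x\mapsto ix\in U(2)$ on $SU(2)$ intertwines the antipodal map with fermionic time reversal, and its Wess–Zumino integral is $\pm2\pi$. Adjoining it to an extension would reverse the sign of the square root. The spin$^c$ condition excludes this example.

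### 2.3. Main results

For $P$ as in Definition 2.3, set

$$\phi_P(t,x)=e^{2\pi itP(x)},\qquad(t,x)\in\Sigma=S^1\times X.$$

This field is equivariant for $\gamma(t,x)=(\epsilon(\gamma)t,\gamma x)$. We write $S^1\times\Sigma=T\times X$, where $T$ is the $(s,t)$-torus. On $T$ take $c_s=i\sigma_2$ and $c_t=i\sigma_1$, with grading $\tau=ic_sc_t$. Unitary elements act trivially on its spinors, and antiunitary elements act by $\psi(s,t)\mapsto\overline{\psi(s,-t)}$. Thus $T\times X$ is a $\Gamma$-manifold with the same multiplier as $X$.

**Theorem 2.8.** *Let $X$ be a closed odd-dimensional $\Gamma$-manifold and $P$ an equivariant family of projectors over $X$.*

1. *For every irreducible corepresentation $V$ with multiplier $\omega\mu$,*
$$\exp\Big(\frac{i\,S^V_{\rm WZ}[\phi_P]}{\dim V}\Big)=\exp\Big(\frac{i\,S^V_{\rm B}[P]}{\dim V}\Big).$$
2. *The $r$-th root of the Wess–Zumino amplitude of $\phi_P$ equals the $r$-th root of the Berry phase of $P$.*

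The two parts of [MT, Thm. 2.11] are the cases in which $X$ is a circle and $\Gamma$ is trivial or generated by fermionic time reversal.

**Theorem 2.9.** *Fix $X$, $\mu$ and an integer $\ell\ge1$. Consider the following statements.*

- (a) *For every $\mathcal H$ with multiplier $\mu$, the Berry phase has a continuous $\ell$-th root on the space of equivariant families of projectors over $X$.*
- (b) *For every such $\mathcal H$, the Wess–Zumino amplitude has a continuous $\ell$-th root on the space of all equivariant fields over $S^1\times X$.*
- (c) *$\ell$ divides $r$.*

*Then* (c) $\Rightarrow$ (a) $\Leftrightarrow$ (b)*. If $\Gamma$ fixes a point of $X$, all three are equivalent.*

**Example 2.10.** Consider time reversal $k\mapsto-k$ on $\mathbb T^m$, with $m$ odd. By Lemma A.1:

- If $\theta^2=-1$, then $r=2$ for $m\equiv1$ and $r=1$ for $m\equiv5\pmod 8$.
- If $\theta^2=+1$, these two values are exchanged.
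- If $m\equiv3\pmod4$, time reversal anticommutes with the Dirac operator and forces the Berry phase to be $\pm1$.

Higher roots occur too. Let the half-turns about the axes of $\mathbb T^3$ act on $\mathcal H$ by an ordinary representation. Their lifts $c_1,c_2,c_3$ anticommute, so $r=2$. Now add an antiunitary $\theta$ that fixes $k$, commutes with the half-turns and has $\theta^2=-1$. The eigenspaces become complexifications of quaternionic vector spaces, so $r=4$.

For the periodic table, a *model of class $j\in\mathbb Z/8$* on $\mathbb T^d$ is a family of projectors $P$ or of unitaries $U$ satisfying the constraint below. Here $\theta$ is antiunitary, with $\theta^2=+1$ for the first value of $j$ in each row and $\theta^2=-1$ for the second. To each model we attach a field $g$.

| $j$ | Classes | Constraint | Field $g$ | Domain $\Sigma$ |
|---|---|---|---|---|
| 0, 4 | AI, AII | $\theta P(k)\theta^{-1}=P(-k)$ | $\phi_P$ | $S^1\times\mathbb T^d$ |
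| 1, 5 | BDI, CII | $\theta U(k)\theta^{-1}=U(-k)$ | $U$ | $\mathbb T^d$ |
| 2, 6 | D, C | $\theta P(k)\theta^{-1}=1-P(-k)$ | $\phi_P\phi_Q^{-1}$ | $S^1\times\mathbb T^d$ |
| 7, 3 | CI, DIII | $\theta U(k)\theta^{-1}=U(-k)^{-1}$ | $U$ | $\mathbb T^d$ |

In the third row, $Q$ is any constant projector satisfying the same constraint, for instance $P(0)$. We use two standard facts about the classification [Ki, RSFL]; see [BL] for these models of K-theory.

- **(K1)** Form the abelian group generated by homotopy classes of class-$j$ models, with direct sum as addition. Its quotient by the models that are independent of at least one $k_i$ is $\pi_{j-d}(KO)$. The class $\nu$ of a model in this quotient is its *strong invariant*. The group is $\mathbb Z_2$ exactly when $j-d\equiv1,2\pmod8$.
- **(K2)** If $j\equiv d\pmod 8$, some model has top Chern character or top winding number $\pm1$.

Let $g_a$ be the restriction of $g$ to $\Sigma_a=\{k_1=a\}$. Orient $Z=\{0\le k_1\le\pi\}\subset\Sigma$ so that $\partial Z=\Sigma_\pi-\Sigma_0$.

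**Theorem 2.11.** *Let $d\ge1$, and consider a model of class $j$ on $\mathbb T^d$.*

1. *If $j-d\equiv1\pmod8$, then $(-1)^\nu=e^{iS_{\rm WZ}[g]}$.*
2. *If $j-d\equiv2\pmod8$, then*
$$(-1)^\nu=\mathcal K:=\frac{e^{iS_{\rm WZ}[g_\pi]/2}}{e^{iS_{\rm WZ}[g_0]/2}}\,\exp\Big(-i\pi\int_Z\operatorname{ch}(g)\Big).$$
3. *If moreover $j\in\{0,4\}$, then $\mathcal K=(-1)^\delta=e^{iS_{\rm WZ}[1-2P]/2}$, where*
$$\delta=\frac{S_{\rm B}[P|_{k_1=\pi}]-S_{\rm B}[P|_{k_1=0}]}{2\pi}-\int_{[0,\pi]\times\mathbb T^{d-1}}\operatorname{ch}(\operatorname{Ran}P).$$

For $j=4$ and $d=2$, part 3 gives [MT, Thm. 2.12] and the square-root formula of [CDFGT].

### 2.4. Splitting of the clutching bundle

The following decomposition takes the place of a global frame. Put $P^\perp=1-P$, and split the trivial connection as $d=\nabla+B$, where $\nabla=P\,d\,P+P^\perp d\,P^\perp$. The 1-form $B=B_++B_-$ is off-diagonal, with $B_+=P^\perp BP$ and $B_-=PBP^\perp$. The diagonal and off-diagonal parts of $d^2=0$ give

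$$\nabla^2=-B^2,\qquad[\nabla,B_\pm]=0.\tag{2.2}$$

Let $L\to T$ be the clutching bundle of $e^{2\pi it}$. Its connection is $d+2\pi if\,dt$, so it has degree $-1$. Since $\phi_P=e^{2\pi it}P+P^\perp$,

$$E_{\phi_P}=(L\boxtimes\operatorname{Ran}P)\oplus\operatorname{Ran}P^\perp.\tag{2.3}$$

For $u\in[0,1]$, the formula

$$\nabla^u=(1-f)(\nabla+uB)+f\,\phi_P^{-1}(\nabla+uB)\phi_P$$

defines an invariant unitary connection on this bundle. Explicitly,

$$\nabla^u=\nabla+2\pi ifP\,dt+\beta,\qquad\beta=u(wB_++\bar wB_-),\qquad w=1-f+fe^{2\pi it}.\tag{2.4}$$

At $u=1$ this is the clutching connection. At $u=0$ it is the product connection on each summand of (2.3).

## 3. The index theorem with Kramers degeneracy

Let $Y$ be an even-dimensional $\Gamma$-manifold, and $E$ an equivariant bundle with an invariant unitary connection of curvature $F$. Let $\operatorname{Ind}$ be the kernel minus the cokernel of the twisted chiral Dirac operator with the Atiyah–Patodi–Singer boundary condition.

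**Theorem 3.1 ([APS], [Do]).** *For every $\gamma$ with $\epsilon(\gamma)=1$,*

$$\operatorname{tr}(\gamma|\operatorname{Ind})=\int_{Y^\gamma}I_\gamma\wedge\operatorname{Tr}\big(\gamma\,e^{iF/2\pi}\big)-\xi_\gamma(\partial Y,E).\tag{3.1}$$

*Here $\xi_\gamma$ is defined like $\xi$, with dimensions of eigenspaces replaced by traces of $\gamma$. The form $I_\gamma$ on the fixed set $Y^\gamma$ is a local expression in the curvatures of $Y$ and $S$ and the action of $\gamma$. Moreover $I_1=\mathrm{Td}$.*

**Lemma 3.2.** *One has*

$$\xi(\partial Y,E)\equiv\int_Y\mathrm{Td}\wedge\operatorname{ch}(E)\pmod r.$$

*Modulo $\dim V$, the number $\xi^V(\partial Y,E)$ is a linear combination of the integrals in (3.1), with coefficients depending only on $V$.*

*Proof.* The boundary condition is a spectral projection of an operator commuting with all of $\Gamma$. The kernel and cokernel are therefore corepresentations with multiplier $\omega\mu$. Their dimensions are divisible by $r$, and the dimensions of their $V$-isotypic parts by $\dim V$. Taking $\gamma=1$ proves the first claim.

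By Wigner's classification, inequivalent irreducible corepresentations have no common constituent on restriction to $\ker\epsilon$. Hence the $V$-isotypic projector is a fixed linear combination of the operators $\gamma\in\ker\epsilon$. The same combination of the identities (3.1) proves the second claim. ∎

Reversing the orientation changes the sign of the Dirac operator. It therefore replaces $\xi^V$ by $-\xi^V$ modulo $\dim V$. So on a cylinder, Lemma 3.2 computes the difference of the invariants at the two ends.

*Proof of Propositions 2.4 and 2.6.* Nearby equivariant projectors or fields are joined by short equivariant paths: interpolate linearly, then take the spectral projection or the polar part. Lemma 3.2 on the cylinder gives continuity.

A symmetric frame identifies the Berry connection with $d+A$. Apply Lemma 3.2 to the path $d+uA$, whose curvature on the cylinder is $du\wedge A+u\,dA+u^2A^2$. At $u=0$ we have $\xi=0$ by Lemma A.1(3). This gives the formula in Proposition 2.4.

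For a field, put $\alpha=g^{-1}dg$. The curvature of $E_g$ is $df\wedge\alpha+(f^2-f)\alpha^2$. Since

$$\int_0^1(f^2-f)^n\,df=\frac{(-1)^n(n!)^2}{(2n+1)!},$$

integration over $s$ gives

$$\int_{S^1}\operatorname{ch}(E_g)=\operatorname{ch}(g).\tag{3.2}$$

Now apply Lemma 3.2 to $S^1\times\tilde\Sigma$, whose boundary is $-(S^1\times\Sigma)$. This yields (2.1). ∎

## 4. Proof of the main results

### 4.1. Equality of the roots

We first show that the deformation (2.4) does not change the invariants. We then compute them at $u=0$.

**Lemma 4.1.** *Regard (2.4) as a connection over $[0,1]\times T\times X$, with curvature $F$. If $\epsilon(\gamma)=1$, then the restriction of $\operatorname{Tr}(\gamma e^{iF/2\pi})$ to $[0,1]\times T\times X^\gamma$ has no component containing $du\wedge ds\wedge dt$.*

*Proof.* By (2.2) and (2.4),

$$
\begin{aligned}
F={}&(u^2|w|^2-1)B^2+2\pi i\,P\,df\wedge dt\\
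&+d(uw)\wedge B_++d(u\bar w)\wedge B_-+2\pi if\,dt\wedge[P,\beta].
\end{aligned}
$$

The first line is block diagonal with respect to $P$ and has even degree along $X$. The second is off-diagonal and has degree one along $X$. Over $X^\gamma$, the operator $\rho(\gamma)$ is block diagonal.

A product with an odd number of off-diagonal factors has zero trace. So every component of $\operatorname{Tr}(\gamma F^m)$ has even degree along $X$. Its total degree is even, and hence its degree along $[0,1]\times T$ cannot be three. ∎

The proof works over any base manifold. For $\gamma=1$, Stokes' theorem shows that the form $\int_T\operatorname{ch}(\nabla^u)$ is independent of $u$. By (2.3) and (3.2), we recover the identity of forms [TWZ, Thm. 3.5]

$$\int_{S^1}\operatorname{ch}(\phi_P)=-\operatorname{ch}(\operatorname{Ran}P).\tag{4.1}$$

**Lemma 4.2.** *For the connection $\nabla^0$,*

$$\xi^V(T\times X,E_{\phi_P})\equiv-\xi^V(X,\operatorname{Ran}P)\pmod{\dim V}.$$

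*Proof.* On each summand of (2.3), the Dirac operator has the form

$$D=D_T\otimes1+\tau\otimes D_X,\qquad D^2=D_T^2\otimes1+1\otimes D_X^2.$$

On $(\ker D_T)^\perp\otimes L^2(X)$ it is invertible. There it anticommutes with the unitary $\tau D_T|D_T|^{-1}\otimes1$, which commutes with $\Gamma$. This subspace therefore contributes nothing to $\xi^V$.

On the summand $\operatorname{Ran}P^\perp$, the operator $D_T$ is untwisted, and antiperiodicity gives $\ker D_T=0$.

On the other summand, $D_T$ is twisted by a line bundle of degree $-1$ over an elliptic curve. By Riemann–Roch its kernel is a line, on which $\tau=-1$. The antiunitary involution of $T$ preserves this line, so it fixes a unit vector in it. Tensoring with that vector identifies the remaining part of $D$, equivariantly, with minus the Dirac operator of $\operatorname{Ran}P$. ∎

*Proof of Theorem 2.8.* Apply Lemma 3.2 to $Y=[0,1]\times T\times X$ with the connection (2.4), reparametrizing $u$ so that it is constant near the ends.

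A unitary element $\gamma$ acts trivially on the flat factor $[0,1]\times T$. Hence $Y^\gamma=[0,1]\times T\times X^\gamma$, and $I_\gamma$ is pulled back from $X^\gamma$. By Lemma 4.1, every integral in (3.1) vanishes. So $\xi^V$ takes the same value for $\nabla^1$ and $\nabla^0$, modulo $\dim V$. Lemma 4.2 now gives

$$S^V_{\rm WZ}[\phi_P]-S^V_{\rm B}[P]\in2\pi(\dim V)\,\mathbb Z.$$

This is part 1. Summing over $V$ proves part 2, since $r$ divides every $\dim V$. ∎

### 4.2. Optimality of the order

*Proof of Theorem 2.9.* Proposition 2.4 gives (c) $\Rightarrow$ (a), and Theorem 2.8 gives (b) $\Rightarrow$ (a).

For the other implications we use winding numbers. A circle-valued function on these spaces has a continuous $\ell$-th root exactly when its winding number along every smooth loop is divisible by $\ell$. Put $Y=S^1\times X$, with trivial action on the loop parameter. By Lemma 3.2, the winding number of the Berry phase along a loop $P$ is

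$$\int_Y\mathrm{Td}\wedge\operatorname{ch}(\operatorname{Ran}P).\tag{4.2}$$

Note that $\int_Y\mathrm{Td}=0$, because $\mathrm{Td}$ is pulled back from $X$.

(a) $\Rightarrow$ (b). A loop of fields $g$ defines a bundle $E_g$ over $T\times Y$. The winding number of its amplitude is $\pm\int_{T\times Y}\mathrm{Td}\wedge\operatorname{ch}(E_g)$.

Consider the family of chiral Dirac operators along $T$, parametrized by $Y$. Choose a finite-dimensional space of sections that spans all their cokernels, and enlarge it to be $\Gamma$-invariant. Adding this space to the domain makes the operators surjective. Their kernels then form an equivariant bundle $K\to Y$ with multiplier $\mu$. By the families index theorem [AS], $\operatorname{ch}(K)$ and $\int_T\operatorname{ch}(E_g)$ agree in cohomology up to a constant.

An invariant finite-dimensional space of sections generating $K$ realizes it as the range of an equivariant family of projectors. The winding number of the amplitude is thus, up to sign, of the form (4.2). By (a), it is divisible by $\ell$.

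(a) $\Rightarrow$ (c), when $\Gamma$ fixes a point $x_0$. Write $\dim X=2n-1$. The spinor space $S_0$ at $x_0$ has dimension $2^{n-1}$ and multiplier $\omega$. Let $V$ be any corepresentation with multiplier $\omega\mu$. Then

$$\mathcal H=\overline{S_0}\otimes\mathbb C^2\otimes V$$

has multiplier $\mu$, where antiunitary elements act on $\mathbb C^2$ by conjugation. On the unit sphere $S^{2n}\subset\mathbb R^2\oplus T_{x_0}X$, define

$$H(a,b,v)=\big(a\otimes\sigma_3+b\otimes\sigma_1+\overline{c(v)}\otimes i\sigma_2\big)\otimes1_V.$$

The matrices $\sigma_3,\sigma_1,i\sigma_2$ are real, so $H$ is equivariant, with $\Gamma$ fixing $a$ and $b$. It is built from $2n+1$ anticommuting self-adjoint involutions on a space of dimension $2^n$. Hence $\frac12(1-H)$ is the Bott projector tensored with $1_V$, and its Chern character integrates to $\pm\dim V$.

Collapsing the complement of a small invariant ball around $(0,x_0)$ gives a smooth equivariant map $Y\to S^{2n}$ of degree $\pm1$. Pull the projector back along it. The components of its Chern character in degrees strictly between $0$ and $2n$ are exact, so (4.2) equals $\pm\dim V$. Thus $\ell$ divides $\dim V$ for every $V$, and therefore divides $r$. ∎

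### 4.3. The strong invariants

*Proof of Theorem 2.11.* We use the notation of the Appendix.

**Symmetry of the clutching bundle.** In the first three rows of the table, $\theta g\theta^{-1}$ equals $g(-t,-k)$, $g(-k)$ and $g(t,-k)$, respectively. For the third row this follows from

$$\theta\phi_P(t,k)\theta^{-1}=e^{-2\pi it}\phi_P(t,-k)$$

and the same identity for $Q$. So in these rows $\theta$ acts on $E_g$, fixing $s$.

In the fourth row, use the map $(s,k,v)\mapsto(1-s,-k,\theta g(k)v)$. The constraint shows that it respects the gluing and has square $\theta^2$. It preserves the connection because $f(1-s)=1-f(s)$.

In all cases, $E_g$ has an antiunitary symmetry of square $\theta^2$ over $\mathbb T^{p,q}=S^1\times\Sigma$. In the four rows,

$$(p,q)=(1,d+1),\quad(1,d),\quad(2,d),\quad(0,d+1).$$

The number $\kappa$ of Lemma A.1 is therefore congruent to $j-d$ modulo $8$.

Call a function of models *admissible* if it takes values $\pm1$, is homotopy invariant, is multiplicative under direct sums, and equals $1$ on models independent of some $k_i$. By (K1), an admissible function that takes the value $-1$ somewhere equals $(-1)^\nu$.

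The admissibility arguments below apply to all fields with the stated symmetry. They also show that the choice of $Q$ is immaterial. Indeed, changing $Q$ multiplies $g$ by a $k$-independent symmetric field $h$, and a real rotation of the two summands deforms $gh\oplus1$ symmetrically into $g\oplus h$.

**Part 1.** Here $\kappa\equiv1$, so $\eta=0$ by Lemma A.1(2), and $e^{iS_{\rm WZ}[g]}=\pm1$. This function is continuous and multiplicative. By Lemma A.1(3), it is admissible.

By (K2), choose a class-$j$ model on $\mathbb T^{d+1}$ with top invariant $\pm1$. Its field $G$ satisfies $\int\operatorname{ch}(G)=\pm1$, by (4.1) and the rotation just described. By Lemma A.1(4), the two halves of the torus contribute equally. Formula (2.1) on one half gives

$$e^{iS_{\rm WZ}[G_\pi]}=-e^{iS_{\rm WZ}[G_0]}.$$

So one of the two restricted models has amplitude $-1$.

**Part 2.** Formula (2.1) without symmetry gives $\mathcal K^2=1$. On the slices $k_1=0,\pi$ we have $\kappa\equiv3$, and so $r=2$. By Lemma 3.2 the two square roots, and hence $\mathcal K$, are continuous in the model. Multiplicativity is clear.

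If $g$ is independent of $k_1$, the two roots cancel and the integral vanishes. If it is independent of another $k_i$, the integral vanishes and both actions are zero by Lemma A.1(3). Thus $\mathcal K$ is admissible.

Take an unconstrained projector $R$, or an unconstrained unitary, with top invariant $\pm1$. Let $h$ be $\phi_R$, or that unitary. Form its *double* on $\mathcal H\oplus\mathcal H$: put $\theta(v,v')=(\pm\bar v',\bar v)$, and let the constraint determine the second summand. In the third row take $Q=0\oplus1$. The field $g$ of the double satisfies

$$E_g=E_h\oplus\vartheta^*\overline{E_h}.$$

On each slice the symmetry commutes with the Dirac operator and exchanges the summands. Hence $S_{\rm WZ}[g_a]=2S_{\rm WZ}[h_a]$. Since $p-q\equiv2\pmod4$, Lemma A.1(4) gives

$$\int_Z\operatorname{ch}(g)=2\int_Z\operatorname{ch}(h)-\int_\Sigma\operatorname{ch}(h).$$

Applying (2.1) to $h$, we find $\mathcal K=\exp\big(i\pi\int_\Sigma\operatorname{ch}(h)\big)=-1$.

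**Part 3.** On both slices, Theorem 2.8 identifies the Wess–Zumino and Berry actions modulo $4\pi$. As an oriented manifold, $Z=-S^1\times[0,\pi]\times\mathbb T^{d-1}$. So (4.1) identifies the integrals in $\mathcal K$ and $\delta$, and $\mathcal K=e^{i\pi\delta}$.

For any family of projectors $R$ on $\mathbb T^d$, the field $\phi_R$ joins $1$ to $1-2R$ as $t$ runs over $[0,\frac12]$. Because $\phi_R(1-t)=\phi_R(t)^{-1}$, this interval carries half of the integral in (4.1). By (2.1),

$$e^{iS_{\rm WZ}[1-2R]}=(-1)^{\int\operatorname{ch}(\operatorname{Ran}R)}.\tag{4.3}$$

For a symmetric $P$, the exponent vanishes by Lemma A.1(4), so $e^{iS_{\rm WZ}[1-2P]/2}=\pm1$. The field $1-2P$ has class $j+1$, for which $\kappa\equiv3$. This square root is therefore continuous, and it is admissible as before. On the double of the projector $R$ from part 2, it equals (4.3), which is $-1$. ∎

**Remark 4.3.** On tori, Definition 2.5 is forced by elementary requirements. Consider time-reversal symmetric fields in a dimension where $r=2$. Then $e^{iS_{\rm WZ}/2}$ is the only circle-valued function that is multiplicative under direct sums, obeys Witten's formula along homotopies, and equals $1$ on fields independent of one coordinate. Indeed, by (K1) the ratio of two such functions factors through $\pi_3(KO)=0$.

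## 5. Conclusions and perspectives

The identity (1.1) requires neither a one-dimensional base nor a trivial Bloch bundle. It follows from the parity argument of Lemma 4.1 and a single zero mode on the torus $T$. Both steps respect every symmetry of $P$, which is why the identity holds sector by sector.

The fixed point in Theorem 2.9 is needed to identify the optimal order with $r$. For a unitary half-turn acting freely on a circle, $r=1$, yet every winding number (4.2) is even. The equivalence of (a) and (b) holds regardless. The optimality is also a stable statement: on a fixed small $\mathcal H$, further roots may exist.

Three cases remain outside our results.

- Particle–hole symmetry exchanges $P$ with $1-P$, so it is not a symmetry in the sense of Theorem 2.8. Theorem 2.11 covers classes D and C on the Wess–Zumino side, but we have not given an independent Berry square root for them.
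- Momentum-dependent symmetry matrices, as in nonsymmorphic crystals or in [S2], are not treated.
- Disordered systems are not treated.

## Appendix A. Dirac operators on tori with involution

Let $\mathbb T^{p,q}$ be a torus with the involution $\vartheta$ that fixes the first $p$ coordinates and reverses the last $q$. Suppose that a bundle with connection $E$ carries an antiunitary lift $\Theta$ of $\vartheta$ preserving the connection. Put $\kappa=p-q$ if $\Theta^2=1$, and $\kappa=p-q+4$ if $\Theta^2=-1$.

**Lemma A.1.**

1. *If $\kappa\equiv3\pmod4$, the torus is a $\mathbb Z_2$-manifold with antiunitary generator. One has $r=2$ for $\kappa\equiv3$ and $r=1$ for $\kappa\equiv7\pmod8$.*
2. *If $\kappa\equiv1\pmod4$, then $\eta=0$.*
3. *Any bundle with connection on an odd-dimensional torus that is pulled back from a proper coordinate subtorus has $\xi=0$.*
4. *Let $p+q$ be even, and let $Z,Z'$ be halves of the torus exchanged by $\vartheta$, with the induced orientation. Every bundle $E$ with unitary connection satisfies*
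$$\int_Z\operatorname{ch}(\vartheta^*\overline E)=(-1)^{(p-q)/2}\int_{Z'}\operatorname{ch}(E).$$

*Proof.* Let $p+q$ be odd. The matrices $c_1,\dots,c_p,ic_{p+1},\dots,ic_{p+q}$ represent the real Clifford algebra with $p$ generators of square $-1$ and $q$ of square $+1$. We use the classification of these algebras [LM, Ch. I].

For $p-q\equiv3$ or $7\pmod 8$, the algebra is a sum of two matrix algebras, over $\mathbb H$ or over $\mathbb R$ respectively. There is then an antiunitary $C$ commuting with the generators, with $C^2=-1$ or $+1$ respectively.

For $p-q\equiv1\pmod4$, it is a complex matrix algebra. Conjugation then exchanges its two irreducible complex modules, so some antiunitary $C$ anticommutes with all the generators.

The operator $\psi\mapsto(C\otimes\Theta)\,\psi\circ\vartheta$ commutes with the Dirac operator in the first case and anticommutes with it in the second. Its square is $C^2\Theta^2$. This proves 1 and 2.

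For 3, suppose that the data are independent of $x_i$, and write $D=c_i\partial_i+D'$. Antiperiodicity gives $D^2=-\partial_i^2+D'^2>0$. The reflection of $x_i$, composed with $c_i$, anticommutes with $D$. Hence both the kernel and $\eta$ vanish.

For 4, write $p+q=2n$. Conjugation multiplies the top component of the Chern character by $(-1)^n$, and $\vartheta$ multiplies the orientation by $(-1)^q$. Finally, $n-q=(p-q)/2$. ∎
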